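# Divisors on the cusps: a short proof that Parlak's algorithm computes the Teichmüller polynomial

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parlak gave an algorithm that computes McMullen's Teichmüller polynomial of any fibred face from a veering triangulation. We prove its correctness directly from McMullen's definition, without train tracks and without the comparison theorems of Landry, Minsky and Taylor. In the universal cover, both taut modules and the module of transversals are the group of degree-zero divisors on the set of cusps. Cramer's rule does the rest. The proof also finds the one situation, with first Betti number one, in which the output must be multiplied by $u\pm1$.

## 1. The theorem

Write $H_X=H_1(X;\mathbb Z)/\text{torsion}$, multiplicatively. Let $G$ be free abelian of finite rank. The *order* of a $\mathbb Z[G]$-module presented on $n$ generators is the gcd of the $n\times n$ minors of the presentation matrix. Up to a unit it depends only on the module. We write $\doteq$ for equality up to a unit.

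### Taut polynomials

Let $\mathcal V$ be a transverse taut ideal triangulation of a connected oriented 3-manifold $M$ with torus cusps. We truncate the cusps when convenient. There are $n$ tetrahedra, $n$ edges and $2n$ cooriented, hence oriented, faces. Each tetrahedron has two top faces, meeting in its *top diagonal*, and two bottom faces, meeting in its *bottom diagonal*. Each edge is the top diagonal of one tetrahedron and the bottom diagonal of one. Between these, the faces at the edge form two *sides*, each ordered from bottom to top.

Colour the edges red and blue. A *drawing* of a tetrahedron puts one vertex inside each side of an axis-parallel rectangle so that:

- the bottom diagonal joins the left and right sides;
- red edges have positive slope and blue edges have negative slope;
- the faces have the orientation of the plane.

The triangulation is *veering* if every tetrahedron has a drawing. (The usual definition prescribes only the four equatorial slopes. Sliding the vertices gives each diagonal the slope of its colour.)

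The *lower large edge* of a face is the top diagonal of the tetrahedron below it. The *upper large edge* is the bottom diagonal of the tetrahedron above it. The *lower taut module* of a cover of $M$ is generated by the edges of the cover, with one relation per face: the lower large edge is the sum of the other two. The *upper taut module* is defined likewise. For the cover with deck group $H_M$, their orders are the lower and upper *taut polynomials* [LMT, P1]. Write $\Theta_{\mathcal V}$ for the lower one.

### The Teichmüller polynomial

Let $\psi$ be an orientation-preserving pseudo-Anosov map of a connected surface $S$, possibly punctured. Let $N$ be its mapping torus and $\mathbf F$ the corresponding fibred face. Let $L\subset N$ be the suspension of the expanding lamination $\lambda$ of $\psi$.

A *transversal* of a two-dimensional lamination is a compact, totally disconnected subset $T$ with a product neighbourhood $T\times\mathbb R^2$ in the lamination. The *module of transversals* is generated by all transversals, modulo additivity under disjoint union and sliding along leaves. McMullen [M, §§2–3] defines $\Theta_{\mathbf F}$ as the order of this module for the preimage of $L$ in the $H_N$-cover of $N$.

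Let $S^\circ$ be $S$ minus the singular points, and let $M\subset N$ be its mapping torus. Inclusion induces a surjection $i_*\colon H_M\to H_N$.

### The algorithm

Agol's construction [A] supplies a veering triangulation $\mathcal V$ of $M$, and weights $w$ such that $\sum w(f)f$ represents the fibre $S^\circ$. Regard faces as upward edges of the dual graph, and fix a spanning tree $Y$ of that graph. Parlak's algorithm [P1] continues as follows.

**Step 1** (`FacePairings`). Given a list $C$ of dual cycles, form an integer matrix with rows indexed by faces. Its columns are the members of $C$ and, for each edge, the sum of the faces on one side minus the sum on the other. Delete the rows in $Y$ to get $B_C$. Take a Smith form $UB_CV$, with $r$ zero rows, and let $R_C$ consist of the last $r$ rows of $U$.

For $C=\emptyset$, let $J$ consist of the last $r$ columns of $U^{-1}$. Let $h_f$ be the monomial whose exponent vector is column $f$ of $R_\emptyset$, and put $h_f=1$ for $f\in Y$.

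**Step 2** (`TautPolynomial`). Start with the zero $n\times 2n$ matrix $D$. For each edge $e$ and each side $f_1,\dots,f_k$ of $e$, add $1$ to $D_{e,f_1}$, and subtract $(h_{f_1}\cdots h_{f_{j-1}})^{-1}$ from $D_{e,f_j}$ for $j\ge2$. Delete the columns in $Y$ and take the gcd of the maximal minors.

**Step 3** (`BoundaryCycles`, due to Schleimer and Segerman). Let $s(f,e)$ be the sum of the faces above $f$ on its side of $e$. Each truncated corner of $f$ is an oriented arc in $\partial M$ from an edge $e$ to an edge $e'$. For each boundary torus that is filled in $N$, sum $w(f)\big(s(f,e')-s(f,e)\big)$ over the corners on that torus. Let $C$ be the list of these sums.

**Step 4.** Apply $R_CJ$ to the exponent vectors of the polynomial from Step 2. Return the result $Q$.

**Theorem 1.** *We have $\Theta_{\mathbf F}\doteq Q$, unless*

$$b_1(N)=1<b_1(M)\ \text{ and the invariant foliations of }\psi\text{ are orientable.}\tag{$*$}$$

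*In case $(*)$ we have $\Theta_{\mathbf F}\doteq(u-\varepsilon)Q$. Here $u$ generates $H_N$, and $\varepsilon=1$ or $-1$ according as $\psi$ preserves or reverses the orientation of the foliations.*

**Theorem 2.** *For every veering triangulation, layered or not, the lower and upper taut modules are isomorphic, and Steps 1 and 2 return $\Theta_{\mathcal V}$.*

### Previous work and what is new

Theorem 1 is Parlak's main result [P1, Proposition 8.6], and Theorem 2 is her Propositions 5.2 and 5.7. Her statement omits the exception $(*)$. Section 6 shows that the exception is necessary with McMullen's definition. It disappears if one assumes $b_1(N)\ge2$, as in [LV]. McMullen's determinant formula needs a similar correction when $b_1=1$ [M, §3]. Algorithms for special families of monodromies appear in [LV, BL, BWKJ, R].

Parlak's proof quotes the identity $\Theta_{\mathbf F}\doteq i_*\Theta_{\mathcal V}$ from Landry, Minsky and Taylor [LMT, Theorem 7.1 and Proposition 7.2], who build on McMullen's train-track theory. Parlak later showed that $\Theta_{\mathcal V}$ is a twisted Alexander polynomial [P2]. That gives a faster algorithm, but it reaches $\Theta_{\mathbf F}$ through the same citation.

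The proof here uses none of these results. Its new step is to identify the module of transversals with divisors on the cusps, by recording which side of each leaf a cusp lies on (§3). This is done in the universal cover, so it treats $M$ and $N$ together. No invariant train track, splitting sequence, transition matrix or determinant formula is needed. Beyond elementary topology and algebra, we quote only standard descriptions of the two objects being compared, namely $\lambda$ and Agol's triangulation.

Several ingredients are borrowed. The character $\omega$ and the homological view of the taut module in §2 are from [P2]. Viewing transverse cocycles as functions of pairs of complementary regions, and as twisted homology classes, goes back to Bonahon [B]; see also [BD]. The spanning-tree reduction is from [P1]. The use of Cramer's rule is classical for Alexander matrices; see [W]. We prove the forms of these that we need.

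Parlak's proof that the two taut modules agree is already a few lines long, and we claim no gain for that statement alone. Her results on veering polynomials and flow graphs play no part in Theorem 1 and are not treated here.

## 2. Edges are divisors

Let $\mathcal V$ be any veering triangulation. Let $\widetilde M$ be the universal cover, $\pi$ its deck group and $\mathcal P$ its set of cusps.

A drawing orders the vertices of a tetrahedron by their $x$-coordinates and by their $y$-coordinates. Call this pair of orders a *frame*. Once we choose the left end of the bottom diagonal, the colours determine the frame. So a tetrahedron has exactly two frames, and a half-turn exchanges them by reversing both orders.

A face also has only two possible frames. It has edges of both colours; say $pq$ and $pr$ are red and $qr$ is blue. Up to a half-turn, $q$ and $r$ both lie northeast of $p$. One of them lies northwest of the other, and the orientation of the face says which. The case of two blue edges is the mirror image.

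Hence a frame continues uniquely across each face. Continuing around an edge returns the original frame, because the order of the ends of that edge never changes. Since $\widetilde M$ is simply connected, it has exactly two coherent systems of frames. Fix one, and put $\omega(g)=1$ or $-1$ according as $g\in\pi$ preserves or reverses it. Define

$$\mathcal D=\Big\{\sum n_p\,p\in\mathbb Z[\mathcal P]:\ \sum n_p=0\Big\},\qquad g\cdot\sum n_p\,p=\omega(g)\sum n_p\,gp .$$

For a surjection $\varphi\colon\pi\to G$, let $\mathcal D_G=\mathbb Z[G]\otimes_{\mathbb Z\pi}\mathcal D$. This is $\mathcal D$ modulo the action of $\ker\varphi$.

**Lemma 3.** *Both taut modules of the $G$-cover of $M$ are isomorphic to $\mathcal D_G$.*

*Proof.* Let $X$ be the triangulated $\widetilde M$ with its ideal vertices added. It is $\widetilde M$ with each boundary component coned off, so it is simply connected. Therefore the cellular boundary map is a bijection

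$$\partial\colon C_1(X)/\partial C_2(X)\longrightarrow\mathcal D .$$

Orient every edge by the $y$-order. If a face has vertices $a<b<c$ in this order, its lower large edge is $ac$, because a top diagonal joins the $y$-extreme vertices of its tetrahedron. The relation of the face is therefore

$$[ac]-[ab]-[bc]=-\partial[abc].$$

So $C_1(X)/\partial C_2(X)$ is the lower taut module of $\widetilde M$. An element $g$ preserves the edge orientations if $\omega(g)=1$ and reverses them otherwise. Hence its action on unoriented edges becomes $\omega(g)g_*$ on chains, and $\partial$ is equivariant.

The $x$-order does the same for the upper module. Finally, passing to the $G$-cover divides generators and relations by $\ker\varphi$. ∎

## 3. Transversals are divisors

Now let $\mathcal V$ come from $\psi$. Then $\widetilde M=\widetilde{S^\circ}\times\mathbb R$. The invariant foliations give $\widetilde{S^\circ}$ a flat structure with globally defined forms $dx$ and $dy$. The group $\pi$ acts on it by affine maps with derivatives $\pm\operatorname{diag}(t,t^{-1})$, where $t>0$. We use two standard descriptions.

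**(A)** The tetrahedra of $\widetilde M$ correspond equivariantly to the maximal singularity-free rectangles of $\widetilde{S^\circ}$. The four cusps on the sides of a rectangle give a drawing of its tetrahedron, and tetrahedra are glued along common triangles [G, Theorem 1.1; MT, Theorem 2.1].

**(B)** The lamination $\lambda$ is obtained from one invariant foliation by splitting open its singular leaves. It can be realised as a compact, nowhere dense geodesic lamination for a complete finite-area hyperbolic metric on $S^\circ$. Its complementary regions there are once-punctured ideal polygons. See [CB, L].

By (A), the flat coordinates give a coherent system of frames, so the sign of the derivative of $g$ is $\omega(g)$. By (B), either $dx$ or $dy$ continuously coorients the lift $\widetilde\lambda\subset\mathbb H^2$. So $g$ preserves this coorientation if $\omega(g)=1$ and reverses it otherwise. Also by (B), the complementary regions of $\widetilde\lambda$ correspond equivariantly to the cusps. We identify them with $\mathcal P$.

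**Lemma 4.** *The module of transversals of the preimage of $L$ in the $G$-cover of $M$ is isomorphic to $\mathcal D_G$.*

*Proof.* After subdivision, every transversal and every slide lifts to $\widetilde L=\widetilde\lambda\times\mathbb R$, uniquely up to $\ker\varphi$. So it suffices to identify the module of $\widetilde L$ equivariantly with $\mathcal D$.

Let $\Lambda$ be the space of leaves of $\widetilde\lambda$. It is a closed, totally disconnected subset of the space of geodesics, and $\widetilde L\to\Lambda$ is a bundle with fibre $\mathbb R^2$. A transversal is a finite disjoint union of sections over compact open sets. Sliding preserves the base set, and any two sections over the same set differ by sliding. So the module of $\widetilde L$ is generated by the compact open subsets of $\Lambda$, subject only to additivity. This is the group $C_c(\Lambda)$ of locally constant, compactly supported integer functions.

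For $d=\sum n_p\,p\in\mathcal D$ and $\ell\in\Lambda$, put

$$\sigma(d)(\ell)=\sum_{p\text{ on the positive side of }\ell}n_p .$$

This is locally constant in $\ell$, because a point chosen in a region lies on no leaf. The function $\sigma(p-q)$ is supported on the compact set of leaves crossing a segment from region $q$ to region $p$. Such differences generate $\mathcal D$, so $\sigma$ maps $\mathcal D$ to $C_c(\Lambda)$. Since $\sum n_p=0$, exchanging the two sides of $\ell$ negates the sum. Hence $\sigma$ is equivariant.

*The map $\sigma$ is onto.* Take a short geodesic arc from region $q$ to region $p$ that crosses leaves only positively. Then $\sigma(p-q)$ is the indicator function of the set of leaves it crosses. Locally $\Lambda$ is a closed, nowhere dense subset of a transverse arc. So every compact open subset of $\Lambda$ is a finite disjoint union of such sets.

*The map $\sigma$ is injective.* Let $d\ne0$. Consider the half-planes bounded by leaves that contain at least one region of the support of $d$. Choose one, bounded by $\ell$, that contains the fewest.

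Suppose it contains two. A leaf separating them lies inside the half-plane, since leaves do not cross. That leaf bounds a smaller half-plane containing just one of the two, contrary to our choice. So the half-plane contains exactly one region $p$ of the support, and $\sigma(d)(\ell)=\pm n_p\ne0$. ∎

Since $L\subset M$, its preimage in the $H_N$-cover of $N$ is its preimage in the $H_N$-cover of $M$. Lemmas 3 and 4 therefore give

$$\Theta_{\mathcal V}\doteq\operatorname{ord}\mathcal D_{H_M},\qquad \Theta_{\mathbf F}\doteq\operatorname{ord}\mathcal D_{H_N}.\tag{1}$$

## 4. Cramer's rule

A gcd need not commute with $i_*$, but a determinant does. So we express each order by one determinant.

Let $\mathcal V$ be any veering triangulation, and let $\varphi\colon\pi\to G$ be onto a nontrivial free abelian group. Lift the tree $Y$ to $\widetilde M$. This chooses a lift of every tetrahedron. Lift each face $f$ to a top face $\tilde f$ of a chosen tetrahedron, and each edge $e$ to a top diagonal $\tilde e$ of one.

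The tetrahedron above $\tilde f$ is the translate of a chosen one by some $g_f\in\pi$. We have $g_f=1$ for $f\in Y$. The other $g_f$ generate $\pi$, because $M$ deformation retracts to the dual 2-complex. Put

$$a(g)=\omega(g)\varphi(g)^{-1}\in\mathbb Z[G],\qquad a_f=a(g_f).$$

Let $D^G$ be the $n\times2n$ matrix of the lower relations in these lifts. It presents $\mathcal D_G$ by Lemma 3. For $f\notin Y$, let $m^G_f$ be its determinant after deleting the columns in $Y\cup\{f\}$. Define

$$\delta_G=\begin{cases}u-\omega(u)&\text{if }G=\langle u\rangle\text{ and }\omega\text{ factors through }G,\\ 1&\text{otherwise.}\end{cases}$$

**Lemma 5.** *The order of $\mathcal D_G$ is the gcd of the $n+1$ minors $m^G_f$. Moreover, for every $f\notin Y$,*

$$(1-a_f)\operatorname{ord}\mathcal D_G\doteq\delta_G\,m^G_f.\tag{2}$$

*Proof.* Let $b_f\in\mathbb Z[G]^n$ be the image of the chain $\partial\tilde f$, with edges oriented by the $y$-order. By the proof of Lemma 3, $b_f$ is column $f$ of $D^G$ up to sign, and $\partial(g_f^{-1}\tilde f)$ has image $a_fb_f$.

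The boundary of a chosen tetrahedron is the sum of its top faces $\tilde f$ minus its bottom faces $g_f^{-1}\tilde f$. Summing $\partial\partial=0$ over any set $A$ of tetrahedra gives

$$\sum_{f\text{ a top face of some }t\in A}b_f\;=\sum_{f\text{ a bottom face of some }t\in A}a_fb_f.\tag{3}$$

For $f_0\in Y$, take $A$ to be the vertex set of one component of $Y\setminus f_0$. Every other tree face cancels or is absent. So (3) expresses $b_{f_0}$ in terms of the columns outside $Y$. This proves the first claim.

Next take $A$ to be all the tetrahedra. Then (3) reads

$$\sum_{f\notin Y}(1-a_f)\,b_f=0.$$

This dependence is nontrivial because $G\neq1$. By Cramer's rule, the signed maximal minors also give a dependence among these $n+1$ columns. If the rank is $n$, the two dependences are proportional. If not, all the minors vanish. In either case $m^G_f=\pm q(1-a_f)$ for a single $q$ in the fraction field. Hence

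$$\operatorname{ord}\mathcal D_G\doteq q\cdot\gcd_f(1-a_f).$$

It remains to show that this gcd is $\delta_G$. The map $a$ is multiplicative and the $g_f$ generate $\pi$. So the $1-a_f$ generate the same ideal $I$ as all the $1-a(g)$. There are three cases.

- If $G$ has rank at least two, $I$ contains coprime elements $1\pm u_1$ and $1\pm u_2$, where $u_1,u_2$ belong to a basis.
- If $G=\langle u\rangle$ and $\omega$ is nontrivial on $\ker\varphi$, then $I$ contains the coprime elements $2$ and $1\pm u$.
- Otherwise the $a(g)$ are exactly the powers of $\omega(u)u$, so $I=(u-\omega(u))$. ∎

## 5. Proof of the theorems

We first read off what the steps compute.

*Step 1.* The edge columns of $B_C$ are the boundaries of the dual 2-cells, with $Y$ collapsed. So $\operatorname{coker}B_C=H_1(M)/\langle C\rangle$, with $f$ representing $g_f$. The matrix $R_C$ is the projection to the torsion-free quotient of this group. In particular $h_f$ is the class of $g_f$ in $H_M$. Since $R_\emptyset J$ is the identity, $R_CJ$ is the natural map from $H_M$ to that quotient.

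*Step 2.* Climb a side $f_1,\dots,f_k$ of $\tilde e$. The $j$-th face met is $g_{f_1}\cdots g_{f_{j-1}}\tilde f_j$. So $(g_{f_1}\cdots g_{f_{j-1}})^{-1}\tilde e$ is an edge of $\tilde f_j$, and it is the lower large edge exactly when $j=1$. Thus $D=D^{H_M}$, and Step 2 returns $\Theta_{\mathcal V}$ by Lemma 5. With Lemma 3, this proves Theorem 2.

*Steps 3 and 4.* The chain $s(f,e)$ is the dual path around $e$ from the tetrahedron above $f$ to the tetrahedron above $e$. Push the ends of each edge into the tetrahedron above that edge. A corner of $f$ from $e$ to $e'$ then becomes the path $s(f,e')-s(f,e)$.

So each member of $C$ is homologous to the part of $\partial S^\circ$ on one filled torus. This is a nonzero multiple of the meridian of the filling. Hence the torsion-free quotient of $H_1(M)/\langle C\rangle$ is $H_N$, and

$$Q\doteq i_*\Theta_{\mathcal V}.$$

*Proof of Theorem 1.* If $b_1(M)=1$, then $i_*$ is an isomorphism, and (1) gives $\Theta_{\mathbf F}\doteq Q$.

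Otherwise $\delta_{H_M}=1$. Choose $f$ with $g_f$ nontrivial in $H_N$, so that $1-a_f\ne0$ in $\mathbb Z[H_N]$. We have $m_f^{H_N}=i_*m_f^{H_M}$. By (1) and two uses of (2),

$$(1-a_f)\,\Theta_{\mathbf F}\doteq\delta_{H_N}\,i_*m_f^{H_M}\doteq\delta_{H_N}\,(1-a_f)\,Q .$$

Therefore $\Theta_{\mathbf F}\doteq\delta_{H_N}Q$.

If $b_1(N)\ge2$, then $\delta_{H_N}=1$. If $b_1(N)=1$, the kernel of $\pi\to H_N$ is $\pi_1(S^\circ)$. Since $\omega$ is the sign of the derivative, it is trivial on this kernel exactly when the foliations are orientable. In that case $\omega(u)=\varepsilon$. ∎

Equations (1) and (2) with $G=H_N$ also compute $\Theta_{\mathbf F}$ in every case, by one determinant and one exact division.

## 6. The exception is necessary

In case $(*)$, the character $\omega$ is trivial on $\pi_1(S^\circ)$. The proof of Lemma 3 then identifies $\mathcal D_{H_N}$ with the first homology of $S^\circ\times\mathbb R$ relative to its boundary. This is the free abelian group $H_1(S^\circ,\partial S^\circ)$, on which a generator $u$ acts as $\varepsilon\psi_*$. So $\Theta_{\mathbf F}$ is a characteristic polynomial. It is nonzero, and the factor $u-\varepsilon$ cannot be dropped.

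To see that $(*)$ occurs, take a chain of five curves $c_1,\dots,c_5$ on the closed surface of genus two. Let $\tau_j$ be the Dehn twist about $c_j$, and put

$$\psi=\tau_1\tau_3\tau_5\,\tau_2^{-1}\tau_4^{-1}.$$

Orient the curves so that the odd ones cross the even ones positively. Thurston's construction [T, §6] makes $\psi$ an affine pseudo-Anosov map of a translation surface, with derivative of trace $5$. So the foliations are orientable and $\varepsilon=1$. The two complementary octagons of the chain give two singular points, both fixed. Thus $M$ has two cusps, and $b_1(M)\ge2$.

In homology $c_3=c_1+c_5$. In the basis $c_1,c_5,c_2,c_4$ of $H_1(S)$,

$$\psi_*=\begin{pmatrix}I&K\\0&I\end{pmatrix}\begin{pmatrix}I&0\\I&I\end{pmatrix},\qquad K=\begin{pmatrix}2&1\\1&2\end{pmatrix}.$$

Its characteristic polynomial is $(u^2-3u+1)(u^2-5u+1)$. This does not vanish at $1$, so $b_1(N)=1$. Homology relative to the two fixed points has one more eigenvalue, equal to $1$. Hence

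$$\Theta_{\mathbf F}\doteq(u-1)(u^2-3u+1)(u^2-5u+1),$$

while the algorithm returns only the two quadratic factors.

## References

[A] I. Agol, *Ideal triangulations of pseudo-Anosov mapping tori*, in Topology and Geometry in Dimension Three, Contemp. Math. 560, AMS, 2011.

[B] F. Bonahon, *Shearing hyperbolic surfaces, bending pleated surfaces and Thurston's symplectic form*, Ann. Fac. Sci. Toulouse Math. (6) 5 (1996), 233–297.

[BD] F. Bonahon and G. Dreyer, *Hitchin characters and geodesic laminations*, Acta Math. 218 (2017); arXiv:1410.0729.

[BL] R. Billet and L. Liechti, *Teichmüller polynomials of fibered alternating links*, Osaka J. Math. 56 (2019), 787–806.

[BWKJ] H. Baik, C. Wu, K. Kim and T. Jo, *An algorithm to compute the Teichmüller polynomial from matrices*, Geom. Dedicata 204 (2020), 175–189.

[CB] A. Casson and S. Bleiler, *Automorphisms of Surfaces after Nielsen and Thurston*, Cambridge University Press, 1988.

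[G] F. Guéritaud, *Veering triangulations and Cannon–Thurston maps*, J. Topol. 9 (2016); arXiv:1506.03387.

[L] G. Levitt, *Foliations and laminations on hyperbolic surfaces*, Topology 22 (1983), 119–135.

[LMT] M. Landry, Y. Minsky and S. Taylor, *A polynomial invariant for veering triangulations*, J. Eur. Math. Soc. 26 (2024); arXiv:2008.04836.

[LV] E. Lanneau and F. Valdez, *Computing the Teichmüller polynomial*, J. Eur. Math. Soc. 19 (2017), 3867–3910.

[M] C. McMullen, *Polynomial invariants for fibered 3-manifolds and Teichmüller geodesics for foliations*, Ann. Sci. École Norm. Sup. (4) 33 (2000), 519–560.

[MT] Y. Minsky and S. Taylor, *Fibered faces, veering triangulations, and the arc complex*, Geom. Funct. Anal. 27 (2017), 1450–1496.

[P1] A. Parlak, *Computation of the taut, the veering and the Teichmüller polynomials*, Exp. Math. 33 (2024), 1–26; arXiv:2009.13558. Statements and numbering are those of the September 2020 arXiv version.

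[P2] A. Parlak, *The taut polynomial and the Alexander polynomial*, J. Topol. 16 (2023), 720–756.

[R] A. Rafiqi, *A simple computation of Teichmüller polynomials from integer permutations*, arXiv:2505.06930.

[T] W. Thurston, *On the geometry and dynamics of diffeomorphisms of surfaces*, Bull. Amer. Math. Soc. 19 (1988), 417–431.

[W] M. Wada, *Twisted Alexander polynomial for finitely presentable groups*, Topology 33 (1994), 241–256.
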